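\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\be{\begin{eqnarray}}
\def\ed{\end{eqnarray}}
\def\non{\nonumber}
\def\ga{\gamma}
\def\Im{{\rm Im}\,}

\begin{document}
\title{\Large \bf Left-Right Mixing and the U-Spin Anomaly in Direct Charm CP Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The CP asymmetries reported by LHCb for $D^0\to K^-K^+$ and $D^0\to\pi^-\pi^+$ have the same sign, $2.7\sigma$ away from the U-spin expectation. We study both of them in the general left-right (LR) model, where CP is violated also in $D^0\to K^-\pi^+$, a mode used to calibrate the measurement. We show that in the U-spin limit the tree-level effect of the right-handed charm couplings cancels from the reported $K^-K^+$ asymmetry, whatever their flavor structure. At leading order the whole difference $\Delta A_{CP}$ then appears in the reported $\pi^-\pi^+$ value, even if CP is conserved in that decay. This parameter-free pattern lies $1.4\sigma$ from the data. We further estimate that a chirally enhanced annihilation amplitude lowers the required mixing from $2\times10^{-3}$ to about $10^{-4}$ or less. In particular, $W_R$ can be as heavy as about 7 TeV in a non-manifest model and 12 TeV in the pseudo-manifest one. The effects on $(\epsilon'/\epsilon)_K$ and $D^0$-$\bar D^0$ mixing are small, while the neutron electric dipole moment can be at its present limit.
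\end{abstract}
\maketitle

The direct CP asymmetry (CPA) of a charm decay,
\beq
a_f\equiv\frac{\Gamma(D\to f)-\Gamma(\bar D\to\bar f)}{\Gamma(D\to f)+\Gamma(\bar D\to\bar f)}\,,
\eeq
is small in the standard model (SM). For singly Cabibbo-suppressed (SCS) modes it is proportional to $|\Im(\lambda_b/\lambda_s)|\approx6\times10^{-4}$, where $\lambda_q=V^*_{cq}V_{uq}$ and $V$ is the Cabibbo-Kobayashi-Maskawa (CKM) matrix. For Cabibbo-favored (CF) and doubly Cabibbo-suppressed (DCS) modes it is negligible. We write $a_{KK}$, $a_{\pi\pi}$, $a_{K\pi}$ and $a_{\pi K}$ for $D^0\to K^-K^+$, $\pi^-\pi^+$, $K^-\pi^+$ and $\pi^-K^+$. LHCb has observed $\Delta A_{CP}\simeq a_{KK}-a_{\pi\pi}=(-15.4\pm2.9)\times10^{-4}$~\cite{LHCb19}, and has since reported the individual values~\cite{LHCb22}
\beq\label{eq:data}
\hat a_{KK}=(7.7\pm5.7)\times10^{-4}\,,\qquad \hat a_{\pi\pi}=(23.2\pm6.1)\times10^{-4}\,,
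\eeq
with a correlation of 0.88. A hat denotes a reported value, which we shall have to distinguish from the true one. In the numerical work we take $\Delta A_{CP}=-15.5\times10^{-4}$ from Eq.~(\ref{eq:data}).

A source of CP violation that is a singlet under U spin, the $SU(2)$ acting on $(d,s)$, gives $a_{KK}=-a_{\pi\pi}$ in the symmetry limit~\cite{GKN}. The SM penguin and the chromomagnetic dipole are both of this kind. The data give instead
\beq\label{eq:anomaly}
\hat a_{KK}+\hat a_{\pi\pi}=(30.8\pm11.4)\times10^{-4}\,,
\eeq
a $2.7\sigma$ deviation known as the U-spin anomaly~\cite{Schacht}. The size of $\Delta A_{CP}$ is also unsettled. Sum rule and dispersive calculations tend to fall short of it~\cite{KP,LPR,Pich}, although hadronic uncertainties leave room for a SM origin~\cite{GS,CC,SchachtSoni,MP}. The explanations of Eq.~(\ref{eq:anomaly}) known to us identify the reported CPAs with the true ones. They invoke large U-spin breaking~\cite{Schacht} or new interactions that distinguish $d$ from $s$~\cite{Gronau,Iguro,DKR}, such as a $Z'$ lighter than about 20 GeV~\cite{Bause}.

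The mixing of $W_L$ and $W_R$ in a left-right (LR) model~\cite{LR,LS} was proposed as the origin of $\Delta A_{CP}$ by Chen, Geng and Wang~\cite{CGW}. They evaluated the emission amplitude in the two SCS modes, and reproduced the 2012 value of the difference with a non-manifest right-handed mixing matrix and a mixing angle of order $10^{-2}$. That LR models violate CP in CF decays as well was pointed out in Refs.~\cite{DFR,HUY}. To our knowledge, the consequence for Eq.~(\ref{eq:data}) has not been drawn. In this paper we show that LR mixing accounts for the pattern of both reported values, and that it can do so with a $W_R$ above the present direct limits. We first derive the CPAs from U spin and parity alone. We then estimate their size and examine the constraints in two cases.

The couplings of the lighter charged gauge boson are
\beq\label{eq:L}
-{\cal L}_{CC}=\frac{g_L}{\sqrt2}\sum_{i,j}V_{ij}\,\bar u_i\ga^\mu\left(P_L+\kappa_{ij}P_R\right)d_j\,W^+_{1\mu}+h.c.\,,\qquad
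\kappa_{ij}=\bar\xi\,\frac{\bar V^R_{ij}}{V_{ij}}\,.
\eeq
Here $\bar\xi=(g_R/g_L)\xi$, $\xi$ is the mixing angle, and $\bar V^R$ is the right-handed mixing matrix including the phase of the gauge boson mixing. The quantities
\beq
x_{ij}\equiv\Im\kappa_{ij}
\eeq
are invariant under quark rephasing. When the mixing comes from bidoublet scalars, it obeys~\cite{LS}
\beq\label{eq:ximax}
|\bar\xi|\leq\left(\frac{g_R\,m_W}{g_L\,m_{W_R}}\right)^2.
\eeq
To first order in $\bar\xi$, the CF, SCS and DCS transitions are all described by
\be\label{eq:H}
{\cal H}&=&\frac{4G_F}{\sqrt2}\sum_{q,q'=d,s}V^*_{cq}V_{uq'}\left(O^{LL}_{qq'}+\kappa^*_{cq}O^{RL}_{qq'}+\kappa_{uq'}O^{LR}_{qq'}\right)+{\cal H}_0\,,\non\\
O^{\chi\chi'}_{qq'}&=&C_1^{\chi\chi'}(\bar qc)_\chi(\bar uq')_{\chi'}+C_2^{\chi\chi'}(\bar q_\alpha c_\beta)_\chi(\bar u_\beta q'_\alpha)_{\chi'}\,,
\ed
where $(\bar qq')_{L(R)}=\bar q\ga^\mu P_{L(R)}q'$. The term ${\cal H}_0$ collects the penguin and dipole operators, which are U-spin singlets. For $\chi\neq\chi'$ the Wilson coefficients are~\cite{CM,HTV}
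\beq\label{eq:C}
C'_1=\eta\,,\qquad C'_2=\frac{\eta^{-8}-\eta}{3}\,,\qquad
\eta=\left(\frac{\alpha_s(m_W)}{\alpha_s(m_b)}\right)^{3/23}\left(\frac{\alpha_s(m_b)}{\alpha_s(\mu)}\right)^{3/25}.
\eeq
We omit the exchange of $W_R$ itself. Its coefficient can be comparable to $\bar\xi$, but its operator is the parity image of the SM one. It has no chiral enhancement, and for the matrices $\bar V^R$ considered below it acquires a relative strong phase only through the running between $m_{W_R}$ and $m_W$~\cite{HUY}.

We label the final states by $P^-_iP^+_j$, with $P^-_i=(i\bar u)$, $P^+_j=(u\bar j)$ and $i,j=d,s$. Thus $ij=ss,dd,sd,ds$ stand for $K^-K^+$, $\pi^-\pi^+$, $K^-\pi^+$, $\pi^-K^+$. The $D^0$ is a U-spin singlet, while the operators and the final states each transform as ${\bf 1}\oplus{\bf 3}$. There are therefore two invariant tensors, and in the U-spin limit
\be\label{eq:ME}
\frac{4G_F}{\sqrt2}\langle P^-_iP^+_j|O^{LL}_{qq'}|D^0\rangle&=&t\,\delta_{iq}\delta_{jq'}+p\,\delta_{ij}\delta_{qq'}\,,\non\\
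\frac{4G_F}{\sqrt2}\langle P^-_iP^+_j|O^{RL}_{qq'}|D^0\rangle&=&t'\,\delta_{iq}\delta_{jq'}+p'\,\delta_{ij}\delta_{qq'}\,.
\ed
The tree amplitudes $t$ and $t'$ include emission, $W$ exchange and their rescattering. The penguin amplitudes $p$ and $p'$ are those in which $q$ and $q'$ are contracted with each other. Parity exchanges $O^{RL}$ and $O^{LR}$, and the $D^0$ and an $S$-wave pair of pseudoscalars have opposite parities. Hence the matrix element of $O^{LR}$ is minus that of $O^{RL}$. With $\lambda_d+\lambda_s=-\lambda_b$, the amplitudes are
\beq\label{eq:amp}
A_{ij}=V^*_{ci}V_{uj}\left[t+(\kappa^*_{ci}-\kappa_{uj})t'\right]
+\delta_{ij}\Big[\sum_q\lambda_q(\kappa^*_{cq}-\kappa_{uq})p'-\lambda_bp+\langle{\cal H}_0\rangle\Big].
\eeq

An amplitude proportional to $1+wy$, with a weak coefficient $w$ and a hadronic ratio $y$, has a CP conjugate proportional to $1+w^*y$. Its CPA is $-2\,\Im w\,\Im y$ to first order in $wy$. We apply this to each small term of Eq.~(\ref{eq:amp}), in which $\lambda_d=-\lambda_s$ can be used. Since $\Im(\kappa^*_{ci}-\kappa_{uj})=-(x_{ci}+x_{uj})$, we obtain
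\be\label{eq:true}
a_{KK}=2(x_{cs}+x_{us})h+b\,,&\qquad&a_{K\pi}=2(x_{cs}+x_{ud})h\,,\non\\
a_{\pi\pi}=2(x_{cd}+x_{ud})h-b\,,&\qquad&a_{\pi K}=2(x_{cd}+x_{us})h\,,
\ed
with
\beq\label{eq:hb}
h=\Im\frac{t'}{t}\,,\qquad h_p=\Im\frac{p'}{t}\,,\qquad b=b_0+2(x_{cs}-x_{cd}+x_{us}-x_{ud})h_p\,.
\eeq
Here $b_0$ is due to $-\lambda_bp+\langle{\cal H}_0\rangle$ and contains the SM contribution. The CF and DCS asymmetries are of the same order as the SCS ones, and for any $\bar V^R$ they satisfy
\beq\label{eq:SR}
a_{KK}+a_{\pi\pi}=a_{K\pi}+a_{\pi K}\,.
\eeq
No factorization and no model of the strong phases has entered these relations.

We now turn to what is measured. Production and detection asymmetries cancel in $\Delta A_{CP}$. To obtain $a_{KK}$ separately, LHCb removes them with CF control modes, whose CPAs are assumed to be negligible. This is an excellent approximation in the SM, but Eq.~(\ref{eq:true}) shows that it fails for LR mixing. Restoring these CPAs in the two calibration procedures, Eq.~(6) of Ref.~\cite{LHCb22}, gives
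\beq\label{eq:cal}
\hat a_{KK}=a_{KK}-a_{K\pi}+\delta\,,\qquad\hat a_{\pi\pi}=a_{\pi\pi}-a_{K\pi}+\delta\,,
\eeq
where $\delta$ is the appropriate weighted mean of
\be\label{eq:delta}
\delta_+&=&a(D^+\to K^-\pi^+\pi^+)-a(D^+\to\bar K^0\pi^+)\,,\non\\
\delta_s&=&a(D_s^+\to\phi\pi^+)-a(D_s^+\to\bar K^0K^+)\,.
\ed
The effects of neutral meson mixing are already subtracted in Eq.~(\ref{eq:data}). From Eqs.~(\ref{eq:true}) and (\ref{eq:cal}) we find
\be\label{eq:rep}
\hat a_{KK}&=&2(x_{us}-x_{ud})h+b+\delta\,,\non\\
\hat a_{\pi\pi}&=&2(x_{cd}-x_{cs})h-b+\delta\,.
\ed
At tree level, the reported $K^-K^+$ asymmetry probes the right-handed couplings of the up quark, and the reported $\pi^-\pi^+$ asymmetry probes those of the charm quark. The reason is that $K^-K^+$ shares its $c\to s$ vertex with the control mode $K^-\pi^+$, whereas $\pi^-\pi^+$ shares the other vertex. The sum is $\hat a_{KK}+\hat a_{\pi\pi}=a_{\pi K}-a_{K\pi}+2\delta$. In this model the anomaly thus consists entirely of CF and DCS asymmetries.

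The up-quark couplings are known to be nearly real. At tree level $(\epsilon'/\epsilon)_K$ constrains $x_{ud}+x_{us}$, and the neutron electric dipole moment (EDM) constrains mainly $x_{ud}$. Together they give $|x_{ud}|,|x_{us}|\lesssim5\times10^{-6}$~\cite{BEMN,Cirigliano,Alioli}. This is about a tenth or less of the charm couplings needed below, and we neglect it. Then
\beq\label{eq:dA}
\Delta A_{CP}=2b_0+2(x_{cs}-x_{cd})(h+2h_p)\,.
\eeq
Eliminating $x_{cs}-x_{cd}$ between Eqs.~(\ref{eq:hb}), (\ref{eq:rep}) and (\ref{eq:dA}) leads to our main result,
\beq\label{eq:main}
\hat a_{KK}=b_0+\frac{\rho}{1+2\rho}\left(\Delta A_{CP}-2b_0\right)+\delta\,,\qquad\rho\equiv\frac{h_p}{h}\,.
\eeq
The right-handed couplings have dropped out of the $D^0$ terms. We suppose from now on that LR mixing dominates $\Delta A_{CP}$, so that $b_0\approx0$. As we argue next, $\rho$ and $\delta$ vanish in the factorization approximation. The leading-order prediction is therefore
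\beq\label{eq:LO}
\hat a_{KK}=0\,,\qquad\hat a_{\pi\pi}=-\Delta A_{CP}\,,
\eeq
for any flavor structure of the charm couplings. It differs from Eq.~(\ref{eq:data}) by $1.4\sigma$.

The matrix elements factorize at leading order in $1/N_c$, and we evaluate them with physical form factors. From here on the results are estimates. A Fierz transformation gives
\beq\label{eq:Fierz}
(\bar q_\alpha c_\beta)_R(\bar u_\beta q'_\alpha)_L=-2(\bar qP_Lq')(\bar uP_Rc)\,.
\eeq
Besides the emission amplitude $T'$ of Ref.~\cite{CGW}, $t'=T'+E'$ thus contains a term in which $\bar u\ga_5c$ annihilates the $D^0$ and a scalar density creates the meson pair. Unlike $W$ exchange in the SM, it is not helicity suppressed. Such terms are familiar from the penguin operator $Q_6$ and from other operators of mixed chirality~\cite{KMMM,APYY,MP}. Using
\beq
|\langle0|\bar u\ga_5c|D^0\rangle|=\frac{f_Dm_D^2}{m_c+m_u}\,,\qquad
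\langle K^-\pi^+|\bar sd|0\rangle=BF(m_D^2)\,,\qquad B=\frac{m_K^2-m_\pi^2}{m_s-m_d}\,,
\eeq
where $F$ is the $K\pi$ scalar form factor with $F(0)\approx1$, we get
\beq\label{eq:E}
|E'|=\sqrt2\,G_F\,a'_2\,\frac{f_Dm_D^2}{m_c+m_u}\,B\,|F(m_D^2)|\approx2.4\times10^{-5}\,|F(m_D^2)|\ {\rm GeV}\,.
\eeq
Here $a'_2=C'_2+C'_1/3=\eta^{-8}/3\approx0.85$ at $\mu=2$ GeV, and its scale dependence cancels that of $m_cm_s$. The inputs are listed in Table~\ref{tab:inputs}. For comparison, $|T'|\approx3\times10^{-6}$ GeV, which we drop.

\begin{table}[hptb]
\caption{Numerical inputs~\cite{PDG}. The quark masses are at 2 GeV, and $\alpha_s=0.120$, $0.225$, $0.30$ at $m_W$, $m_b$, 2 GeV. The amplitudes $|t_f|$ follow from ${\cal B}_f=\tau_D|\vec p_f||V^*_{ci}V_{uj}t_f|^2/8\pi m_D^2$ with $\tau_D=0.410$ ps.}\label{tab:inputs}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_D$ & $f_D$ & $m_c$ & $m_s$ & $m_d$ & $B$\\ \hline
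1.865 GeV & 0.212 GeV & 1.10 GeV & 93.5 MeV & 4.7 MeV & 2.52 GeV\\ \hline
${\cal B}_{KK}$ & ${\cal B}_{K\pi}$ & ${\cal B}_{\pi\pi}$ & $|t_{KK}|$ & $|t_{K\pi}|$ & $|t_{\pi\pi}|$\\ \hline
$4.08\times10^{-3}$ & $3.95\times10^{-2}$ & $1.454\times10^{-3}$ & 3.88 keV & 2.67 keV & 2.15 keV\\
\end{tabular}
\end{ruledtabular}
\end{table}

If $\varphi$ is the phase of $E'$ relative to the SM amplitude, then
\beq\label{eq:h}
(h_{KK},h_{K\pi},h_{\pi\pi})\approx(6.1,\ 8.8,\ 11.0)\,z\,,\qquad z\equiv|F(m_D^2)|\sin\varphi\,.
\eeq
The three values coincide in the U-spin limit. They differ here because we have divided a common $E'$ by the measured $|t_f|$. The $K_0^*(1430)$ pole alone gives $|F(m_D^2)|\approx1.3$. The phase need not be small, since $m_D$ lies within one width of the $K_0^*(1950)$ and close to several $f_0$ resonances~\cite{PDG,SchachtSoni}. We cannot calculate $z$. We treat it as an unknown of order one, which also absorbs the error of factorization.

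The gain over the emission amplitude is substantial. With $T'$ alone and the SM amplitudes of Ref.~\cite{CGW}, one has $|h_{KK}|\approx0.36$, and the present $\Delta A_{CP}$ would need $|x_{cs}|\approx2\times10^{-3}$. For $g_R=g_L$, Eq.~(\ref{eq:ximax}) would then force $m_{W_R}<2$ TeV. The direct limits now reach about 5 TeV, and 6.4 TeV for favorable heavy neutrino masses~\cite{LHC}.

There are three corrections to Eq.~(\ref{eq:LO}). The first is $\rho$. The only factorized contribution to $p'$ is $\langle\bar qq\rangle\langle P^-P^+|\bar u\ga_5c|D^0\rangle$. It vanishes, because $\bar u\ga_5c$ is the divergence of a current and carries no momentum here. Hence $p'/t'=O(1/N_c)$. With $\delta=0$ in Eq.~(\ref{eq:main}), the data give
\beq\label{eq:rho}
\rho=-0.25^{+0.15}_{-0.07}\,.
\eeq
A correction of the expected size is thus enough to reproduce both central values.

The second correction is U-spin breaking. Its known part is displayed in Eq.~(\ref{eq:h}) and gives $\hat a_{KK}=2x_{cs}(h_{KK}-h_{K\pi})$. As Table~\ref{tab:comp} shows, it moves the prediction toward the data. The breaking in $F$ and $\varphi$ can be comparable, so the very close agreement in one entry should not be overinterpreted.

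The third correction, $\delta$, is the least certain. The density $\bar u\ga_5c$ cannot annihilate a $D^+$ or a $D_s^+$. The factorized SM and LR amplitudes of the three two-body modes in Eq.~(\ref{eq:delta}) are then products of real decay constants and transition form factors, and their CPAs vanish. The same holds for $K^-\pi^+\pi^+$ in the narrow-resonance approximation, which is less reliable because of the broad $K\pi$ $S$ wave. Beyond factorization, Eq.~(\ref{eq:Fierz}) can have a visible effect. For $D_s^+\to\bar K^0K^+$ it gives an emission amplitude of magnitude
\beq
\sqrt2\,G_F\,a'_2\,\frac{f_Km_K^2}{m_s+m_d}\,\frac{m^2_{D_s}-m_K^2}{m_c-m_u}\,F_0^{D_sK}\approx1.2\times10^{-5}\ {\rm GeV}\,,
\eeq
for $f_K=0.156$ GeV and $F_0^{D_sK}=0.66$. This is 5.4 times the SM amplitude. A relative strong phase of $1/N_c$ and $|x_{cs}|=1.3\times10^{-4}$ would give $|\delta_s|\approx5\times10^{-4}$, comparable to the experimental error.

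The value of $\delta_s$ can be checked with data. Subtracting Eq.~(6) from Eq.~(5) of Ref.~\cite{LHCbDp} and inserting the results of that analysis, we obtain
\beq
\delta_s+a(D^+\to\bar K^0K^+)-a(D^+\to\phi\pi^+)=(-1\pm10)\times10^{-4}\,,
\eeq
where correlations are ignored. The scalar operator has no factorized contribution to either $D^+$ mode, so the left-hand side is approximately $\delta_s$. The result agrees with zero, although it is not yet precise.

\begin{table}[hptb]
\caption{The ratio $u=\hat a_{KK}/\Delta A_{CP}$ and the deviation of the measured $\hat a_{KK}-u\Delta A_{CP}$ from zero, with experimental errors only. For the LR rows $b_0=\rho=\delta=0$. In the last two columns each CPA is scaled by $1/|t_f|$.}\label{tab:comp}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{U-spin limit} & \multicolumn{2}{c}{measured $|t_f|$}\\
Source of CP violation & $u$ & deviation & $u$ & deviation\\ \hline
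U-spin singlet, including the SM & $1/2$ & $2.7\sigma$ & $0.36$ & $2.3\sigma$\\
LR Case I, calibration shift ignored & $1$ & $3.8\sigma$ & $1$ & $3.8\sigma$\\
LR Case I & $0$ & $1.4\sigma$ & $-0.45$ & $0.1\sigma$\\
LR Case II & $0$ & $1.4\sigma$ & $-0.16$ & $0.9\sigma$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Next we consider the constraints. The $D^0$-$\bar D^0$ amplitude is of second order in ${\cal H}$. In the U-spin limit the matrix element of $O_{qq'}O_{rr'}$ is a combination of $\delta_{qq'}\delta_{rr'}$ and $\delta_{qr'}\delta_{rq'}$. For either tensor, the term linear in $\kappa_{cq}$ has the coefficient
\beq
\Big(\sum_q\lambda_q\kappa^*_{cq}\Big)\Big(\sum_r\lambda_r\Big)=-\lambda_b\sum_q\lambda_q\kappa^*_{cq}\,,
\eeq
which is negligible. The LR term therefore starts at first order in the U-spin breaking $\varepsilon_U\sim0.3$, while the SM term starts at second order~\cite{Falk}. The induced mixing phase is of order $|x_{cs}t'/t|/\varepsilon_U\sim4\times10^{-3}$. Multiplied by the mixing parameter $x_{12}\approx4\times10^{-3}$, it contributes about $2\times10^{-5}$ to the time-dependent asymmetry $\Delta Y$. This is well below the experimental error of $1.1\times10^{-4}$~\cite{LHCbDY}.

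The charm couplings also generate dipole operators of the $d$ and $s$ quarks. From Eqs.~(39)--(41), (49) and (51) of Ref.~\cite{HTV}, the new contributions are
\be\label{eq:loop}
&&|\epsilon_K|_{LR}\lesssim0.5\,|x_{cs}-x_{cd}|\,,\qquad|\epsilon'/\epsilon|_{LR}\lesssim1.9\,|x_{cs}+x_{cd}|\,,\non\\
&&d_n=\left[6.9\,x_{cd}+(82B_e+46B_c)\,x_{cs}\right]\times10^{-22}\,e\,{\rm cm}\,,
\ed
to be compared with $|d_n|<1.8\times10^{-26}\,e$ cm~\cite{nEDM}. The constants $B_e$ and $B_c$ are the nucleon matrix elements of the strange electric and chromoelectric dipoles. Lattice QCD gives $B_e=-0.0027(16)$~\cite{Gupta}. We assume the Peccei-Quinn mechanism, with which $B_c$ vanishes in QCD sum rules~\cite{PR}. Chiral loop estimates of $B_c$ are much larger~\cite{FHN}, and because of this uncertainty Ref.~\cite{Alioli} derives no EDM bound on $x_{cs}$. We apply these results to two forms of $\bar V^R$, taking $g_R=g_L$.

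\underline{\it{Case} I}: The non-manifest matrix $\bar V^R={\rm diag}(1,e^{i\theta},1)$ is of the type denoted $V^R_A(0)$ in Ref.~\cite{CGW}. It gives $x_{cs}\approx\bar\xi\sin\theta$ and $x_{cd}=0$. For $\rho=0$ the true $\pi^-\pi^+$ asymmetry vanishes and $a_{KK}=\Delta A_{CP}$. Read at face value, Eq.~(\ref{eq:data}) would reject this solution at $3.8\sigma$. However, Eq.~(\ref{eq:h}) gives $a_{K\pi}\approx-22.5\times10^{-4}$, and the reported values become
\beq
\hat a_{KK}\approx7.0\times10^{-4}\,,\qquad\hat a_{\pi\pi}\approx22.5\times10^{-4}\,.
\eeq
The apparent CP violation in $D^0\to\pi^-\pi^+$ is then that of the control mode. From $\Delta A_{CP}=2x_{cs}h_{KK}$ and Eq.~(\ref{eq:ximax}), we find
\beq
|\bar\xi\sin\theta|\approx\frac{1.3\times10^{-4}}{|z|}\,,\qquad m_{W_R}\lesssim7\sqrt{|z|}\ {\rm TeV}\,.
\eeq
Unless $|z|>1$, the mixing and the phase $\theta$ must both be close to maximal.

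For $|z|=1$, Eq.~(\ref{eq:loop}) changes $\epsilon_K$ by at most 3\% and $\epsilon'/\epsilon$ by at most 15\%, within the uncertainties of the SM predictions. For $B_c=0$ we obtain $|d_n|\approx3\times10^{-27}\,e$ cm. The limit is respected for $|B_c|\lesssim0.03$, while a larger $B_c$ would call for a cancellation. In $K^0$-$\bar K^0$ mixing, all $W_L$-$W_R$ boxes with only $c$ and $t$ quarks vanish for this matrix. The remaining $u$-$c$ box needs a chirality flip of the up quark. It carries the phase $\theta$ and may matter for $\epsilon_K$, but we have not evaluated it.

\underline{\it{Case} II}: The required mixing is now so small that the pseudo-manifest model, which was set aside in Ref.~\cite{CGW}, can also be considered. Here $\bar V^R_{ij}=e^{i(\theta_i+\theta_j)}V^*_{ij}$, so that $x_{ij}\approx\bar\xi\sin(\theta_i+\theta_j)$ for the first two generations. In the standard CKM phase convention, the $W_L$-$W_R$ box amplitude for $K^0$-$\bar K^0$ mixing is proportional to
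\beq
\sum_{k,l=u,c,t}(V^*_{ks}\bar V^R_{kd})(\bar V^{R*}_{ls}V_{ld})f_{kl}=e^{i(\theta_d-\theta_s)}\sum_{k,l}w_kw_l^*f_{kl}\,,\qquad w_k=e^{i\theta_k}V^*_{ks}V^*_{kd}\,.
\eeq
The loop function $f_{kl}$ is real and symmetric, so the last sum is real. This is the known reason why the box leaves $\epsilon_K$ unchanged for $\theta_d-\theta_s=0$ or $\pi$~\cite{MNNS,BMN}. The mass difference $\Delta m_K$ then requires only a $W_R$ above a few TeV, provided that the flavor-changing scalars are heavy.

The first choice gives $x_{cs}=x_{cd}$, and hence no $\Delta A_{CP}$ in the U-spin limit. We take the second, with $\theta_s=0$, $\theta_d=\pi$ and $\theta_c=\theta$, for which
\beq
x_{cs}=-x_{cd}=\bar\xi\sin\theta\,,\qquad x_{us}=-x_{ud}=\bar\xi\sin\theta_u\,.
\eeq
Both the tree and the charm dipole contributions to $\epsilon'/\epsilon$ cancel, and the EDM requires $|\sin\theta_u|\lesssim0.1$. In the U-spin limit the true CPAs now obey $a_{KK}=-a_{\pi\pi}$, just as in the SM, and the anomaly is due to the calibration alone. With Eq.~(\ref{eq:h}) we find
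\beq
(a_{KK},a_{\pi\pi},a_{K\pi})\approx(-5.5,\ 10.0,\ -8.0)\times10^{-4}\,,\qquad
(\hat a_{KK},\hat a_{\pi\pi})\approx(2.5,\ 18.0)\times10^{-4}\,.
\eeq
The relation $\Delta A_{CP}=2x_{cs}(h_{KK}+h_{\pi\pi})$ leads to
\beq
|\bar\xi\sin\theta|\approx\frac{4.5\times10^{-5}}{|z|}\,,\qquad m_{W_R}\lesssim12\sqrt{|z|}\ {\rm TeV}\,.
\eeq
For $|z|=1$ the dipole term in $\epsilon_K$ is at most 2\%. The neutron EDM is $|d_n|\approx3\times10^{-26}/|z|\ e$ cm, which for $|z|=1$ is nearly twice the limit. The coefficient of $x_{cd}$ in Eq.~(\ref{eq:loop}) comes from the valence quark model and is uncertain by a similar factor. This case is therefore marginal. It needs $|z|\approx2$, a smaller nucleon matrix element, or a partial cancellation against $x_{ud}$, and it favors an EDM close to the present bound.

The mechanism can be tested without knowing $z$ or $\delta$. The asymmetry of the wrong-sign to right-sign ratios in $D^0\to K^\pm\pi^\mp$~\cite{LHCbWS} equals $a_{\pi K}+a_{K\pi}$ at zero decay time. Its instrumental part is removed with $D^0\to K^-K^+$, so the quantity actually determined is $\tilde A=a_{\pi K}+a_{K\pi}-2a_{KK}$. Equation~(\ref{eq:SR}) gives, in the U-spin limit,
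\beq\label{eq:test}
\tilde A=-\Delta A_{CP}=(+15.5\pm2.9)\times10^{-4}\,.
\eeq
Any explanation in which CP violation is confined to SCS decays predicts instead $\tilde A=-2\hat a_{KK}=(-15.4\pm11.4)\times10^{-4}$. The present error of several per mille does not yet separate the two. A second test uses the difference of tagged and untagged $K^-\pi^+$ samples for the calibration, because $a_{K\pi}$ cancels in it. This method measures the true $a_{KK}$, which we expect to be negative and near $-15\times10^{-4}$ in Case I or $-6\times10^{-4}$ in Case II. The CDF result obtained in this way, $(-24\pm24)\times10^{-4}$~\cite{CDF}, is compatible with both.

In summary, we have derived the CPAs of the four decays $D^0\to P^-P^+$ for general LR mixing, together with their effect on the LHCb calibration. Equations~(\ref{eq:SR}), (\ref{eq:rep}) and (\ref{eq:main}) hold in the U-spin limit for arbitrary strong dynamics. They show that the tree-level effect of the right-handed charm couplings is absent from the reported $K^-K^+$ asymmetry. With the penguin term and the charged control modes evaluated in factorization, the deviation from the data falls from $2.7\sigma$ for a U-spin singlet source to $1.4\sigma$, with no parameter adjusted other than the size of $\Delta A_{CP}$. Scalar annihilation reduces the required mixing by more than an order of magnitude for $|z|\sim1$, allowing a $W_R$ of up to about 7 TeV in Case I and 12 TeV in Case II. These masses are estimates that depend on an uncalculated strong phase, and we have not attempted a global fit of either model. The sign of $\tilde A$, an absolute measurement of $a_{KK}$ and an improved neutron EDM search can all test this explanation.

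\begin{thebibliography}{99}

\bibitem{LHCb19} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 122}, 211803 (2019).
\bibitem{LHCb22} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 131}, 091802 (2023) [arXiv:2209.03179].
\bibitem{GKN} Y.~Grossman, A.~L.~Kagan and Y.~Nir, Phys. Rev. D {\bf 75}, 036008 (2007).
\bibitem{Schacht} S.~Schacht, JHEP {\bf 03}, 205 (2023) [arXiv:2207.08539].
\bibitem{KP} A.~Khodjamirian and A.~A.~Petrov, Phys. Lett. B {\bf 774}, 235 (2017).
\bibitem{LPR} A.~Lenz, M.~L.~Piscopo and A.~V.~Rusov, arXiv:2312.13245.
\bibitem{Pich} A.~Pich, E.~Solomonidi and L.~Vale Silva, arXiv:2305.11951; arXiv:2608.21212.
\bibitem{GS} Y.~Grossman and S.~Schacht, JHEP {\bf 07}, 020 (2019).
\bibitem{CC} H.~Y.~Cheng and C.~W.~Chiang, Phys. Rev. D {\bf 100}, 093002 (2019).
\bibitem{SchachtSoni} S.~Schacht and A.~Soni, Phys. Lett. B {\bf 825}, 136855 (2022).
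\bibitem{MP} A.~Mohamed and M.~L.~Piscopo, arXiv:2609.16219.
\bibitem{Gronau} M.~Gronau, arXiv:1407.7374.
\bibitem{Iguro} S.~Iguro, U.~Nierste, E.~Overduin and M.~Sch\"u{\ss}ler, arXiv:2408.03227.
\bibitem{DKR} D.~Delepine, S.~Khalil and C.~A.~Ramirez, arXiv:2602.21181.
\bibitem{Bause} R.~Bause {\it et al.}, arXiv:2210.16330.
\bibitem{LR} J.~C.~Pati and A.~Salam, Phys. Rev. D {\bf 10}, 275 (1974); G.~Senjanovi\'c and R.~N.~Mohapatra, Phys. Rev. D {\bf 12}, 1502 (1975).
\bibitem{LS} P.~Langacker and S.~U.~Sankar, Phys. Rev. D {\bf 40}, 1569 (1989).
\bibitem{CGW} C.~H.~Chen, C.~Q.~Geng and W.~Wang, arXiv:1206.5158.
\bibitem{DFR} D.~Delepine, G.~Faisel and C.~A.~Ramirez, arXiv:1212.6281; arXiv:1903.02422.
\bibitem{HUY} N.~Haba, H.~Umeeda and T.~Yamada, arXiv:1806.03424.
\bibitem{CM} P.~Cho and M.~Misiak, Phys. Rev. D {\bf 49}, 5894 (1994).
\bibitem{HTV} X.~G.~He, J.~Tandean and G.~Valencia, arXiv:0904.2301.
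\bibitem{BEMN} S.~Bertolini, J.~O.~Eeg, A.~Maiezza and F.~Nesti, arXiv:1206.0668.
\bibitem{Cirigliano} V.~Cirigliano, W.~Dekens, J.~de Vries and E.~Mereghetti, arXiv:1612.03914.
\bibitem{Alioli} S.~Alioli, V.~Cirigliano, W.~Dekens, J.~de Vries and E.~Mereghetti, arXiv:1703.04751.
\bibitem{KMMM} A.~Khodjamirian, T.~Mannel, M.~Melcher and B.~Meli\'c, Phys. Rev. D {\bf 72}, 094012 (2005).
\bibitem{APYY} W.~Altmannshofer, R.~Primulando, C.~T.~Yu and F.~Yu, JHEP {\bf 04}, 049 (2012).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{LHC} CMS Collaboration, arXiv:2112.03949; ATLAS Collaboration, arXiv:2304.09553.
\bibitem{LHCbDp} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 122}, 191803 (2019) [arXiv:1903.01150].
\bibitem{Falk} A.~F.~Falk, Y.~Grossman, Z.~Ligeti and A.~A.~Petrov, Phys. Rev. D {\bf 65}, 054034 (2002).
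\bibitem{LHCbDY} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. D {\bf 104}, 072010 (2021).
\bibitem{nEDM} C.~Abel {\it et al.}, Phys. Rev. Lett. {\bf 124}, 081803 (2020).
\bibitem{Gupta} R.~Gupta {\it et al.}, Phys. Rev. D {\bf 98}, 091501 (2018).
\bibitem{PR} M.~Pospelov and A.~Ritz, Phys. Rev. D {\bf 63}, 073015 (2001).
\bibitem{FHN} K.~Fuyuto, J.~Hisano and N.~Nagata, arXiv:1211.5228.
\bibitem{MNNS} A.~Maiezza, M.~Nemev\v{s}ek, F.~Nesti and G.~Senjanovi\'c, Phys. Rev. D {\bf 82}, 055022 (2010).
\bibitem{BMN} S.~Bertolini, A.~Maiezza and F.~Nesti, arXiv:1911.09472.
\bibitem{LHCbWS} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. D {\bf 111}, 012001 (2025) [arXiv:2407.18001].
\bibitem{CDF} T.~Aaltonen {\it et al.} (CDF Collaboration), Phys. Rev. D {\bf 85}, 012009 (2012).

\end{thebibliography}

\end{document}
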